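\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{defin}{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}

\begin{document}
\title{RIGID GEOMETRIC STRUCTURES\\ AND GLOBAL PROJECTIVE FACTORS}
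\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a non-compact simple Lie group $G$ act on a compact manifold $M$, preserving a rigid analytic structure of algebraic type. Assuming an ergodic stationary measure of full support, Nevo and Zimmer proved that either an open dense set maps smoothly and equivariantly onto a flag manifold $G/Q$, or the Lie algebra of $G$ occurs in the Zariski closure of the Gromov representation of $\pi_1(M)$. We prove the following.

1) If $\pi_1(M)$ has smaller rank than $G$, or is virtually nilpotent, then the \emph{whole} manifold is an analytic bundle over some $G/Q$. This covers simply connected manifolds and, in higher rank, all hyperbolic fundamental groups.

2) The dichotomy holds for every ergodic stationary measure other than a point mass, with a conull submanifold in place of the open set. Its second alternative also restricts the large-scale geometry of $\pi_1(M)$.

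3) The everywhere defined form of the dichotomy is false. We construct a counterexample of dimension $14$ for $SL_3(\R)$.
\end{abstract}

\section{Introduction and statements of main results}

Gromov \cite{gr} showed that a compact analytic manifold has a large fundamental group if a non-compact simple Lie group $G$ acts on it non-trivially, preserving a unimodular rigid analytic structure of algebraic type. The flag manifolds $G/Q$ show that unimodularity is needed. Nevo and Zimmer \cite[Thm.~1.1]{nz} proved that, in the presence of an ergodic stationary measure of full support, flag manifolds account for every failure of Gromov's conclusion: if it fails, an open dense subset maps smoothly onto some $G/Q$.

A map defined only on an open dense set says little about the compact manifold. Moreover, the theorem draws no conclusion from the fact that $\pi_1(M)$ is, say, free, since free groups have Zariski dense representations in $G$. This paper addresses both points and removes the support hypothesis.

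\begin{defin}{\bf Rigid stationary systems.}
A rigid stationary system $(M,\omega,G,\nu)$ consists of a compact connected analytic manifold $M$, a rigid analytic structure $\omega$ of algebraic type, a connected non-compact almost simple Lie group $G\subset\Aut(M,\omega)$ with finite center, and an ergodic probability measure $\nu$ on $M$ which is stationary for an admissible measure on $G$ and is not a point mass. The support of $\nu$ is arbitrary.
\end{defin}

Let $Q$ be a proper parabolic subgroup. A \emph{global projective factor} is a continuous $G$-map $\supp\nu\to G/Q$. A \emph{generic projective factor} is an analytic $G$-map $M_0\to G/Q$, where $M_0$ is a conull, invariant, locally closed analytic submanifold. If $\nu$ has full support, such an $M_0$ is open and dense.

Let $\fz$ be the space of Killing fields on $\tilde M$ that commute with $\g$, and let $\rho:\pi_1(M)\to GL(\fz)$ be the Gromov representation. We write $\Gamma$ for its image, $\overline\Gamma$ for the Zariski closure of $\Gamma$, and $\fd$ for the Lie algebra of $\overline\Gamma$. The dimension of a maximal split torus of $\overline\Gamma$ is denoted $\rk_\R\overline\Gamma$. A \emph{holonomy group} is any quotient $\Lambda$ of $\pi_1(M)$ through which $\rho$ factors, for example $\pi_1(M)$ or $\Gamma$.

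For a finitely generated group $\Lambda$, let $\rk\Lambda$ be the supremum of those $d$ for which $\R^d$ has a bi-Lipschitz embedding in some asymptotic cone of $\Lambda$. Finite groups have rank $0$, and hyperbolic groups have rank at most $1$. We say that $\Lambda$ is of \emph{product type} if a subgroup of finite index acts isometrically on finitely many Gromov hyperbolic spaces in such a way that an orbit map into their product is a quasi-isometric embedding. Products of hyperbolic groups and mapping class groups \cite{bbf} are examples.

Our main result is the following.

\begin{theorem}\label{main}{\bf Fundamental group and projective factors.}
Let $(M,\omega,G,\nu)$ be a rigid stationary system, $\Lambda$ a holonomy group, and $r$ the real rank of $G$.
\begin{enumerate}
\item Suppose that $\rk\Lambda<r$, or $\rk_\R\overline\Gamma<r$, or $\fd$ is nilpotent. Then there is a global projective factor. If $\nu$ has full support, this factor is analytic on all of $M$, so that $M\cong G\times_QF$ for a compact analytic $Q$-invariant submanifold $F$.
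\item Either there is a generic projective factor, or all of the following hold: $\fd$ contains a subalgebra isomorphic to $\g$; $\rk\Lambda\ge r$; and, if $r\ge2$, the group $\Lambda$ is not of product type.
\end{enumerate}
\end{theorem}

The theorem of Nevo and Zimmer is the assertion about $\fd$ in part (2), for $\nu$ of full support. The rank bounds in part (1) are sharp. If $\Lambda$ is a uniform lattice and $M=G/\Lambda$ carries the Killing metric, both ranks equal $r$ and there is no projective factor.

It is natural to ask whether the factor of Nevo and Zimmer can always be chosen to be global. It cannot.

\begin{theorem}\label{example}{\bf A system with no global projective factor.}
Let $G=SL_3(\R)$, with any admissible measure. There is a rigid stationary system $(M,\omega,G,\nu)$ with $\dim M=14$ and $\supp\nu=M$ such that
\begin{enumerate}
\item $\fd$ contains no copy of $\g$, and some holonomy group is of product type;
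\item there is no continuous $G$-map $M\to G/Q$ for any proper parabolic subgroup $Q$.
\end{enumerate}
\end{theorem}

The proof of Theorem \ref{main} also describes the action on the fibres.

\begin{theorem}\label{fibre}{\bf The action on the fibre.}
Keep the notation of Theorem \ref{main}.
\begin{enumerate}
\item Put $d=0$ if $\fd$ is nilpotent, and $d=\min(\rk\Lambda,\rk_\R\overline\Gamma)$ otherwise. If $d<r$, the global factor $G/Q$ can be chosen so that the unipotent radical of $Q$ acts trivially on the fibre over $eQ$, and the simple factors of the Levi subgroup that act non-trivially on this fibre have total real rank at most $d$.
\item Suppose that $\fd$ has no non-compact simple subalgebra, as happens when $\pi_1(M)$ contains no non-abelian free group. Then the maximal measurable projective factor of $(M,\nu)$ is a generic projective factor, and $(M,\nu)$ is a measure-preserving extension of it.
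\end{enumerate}
\end{theorem}

Thus the measure-preserving hypothesis in \cite[Thm.~1.3]{nz} is automatic for such fundamental groups.

The closest earlier work, after \cite{nz}, is that of An \cite{an}, who extended Gromov's centralizer and representation theorems to a class of groups that includes the split solvable ones. We use his centralizer theorem. He also showed that, for an Iwasawa subgroup $AN$, the group $N$ acts trivially on $AN$-minimal sets when $\pi_1(M)$ is virtually nilpotent. The nilpotent case of Proposition \ref{rank} is essentially his. Stuck \cite{st} obtained everywhere defined continuous projective factors for \emph{minimal} actions that are not locally free. For measure-preserving actions in higher rank, obstructions from negatively curved fundamental groups go back to Spatzier and Zimmer \cite{sz}. Proposition \ref{product} should also be compared with the rigidity of lattice actions on hyperbolic spaces \cite{ha,bcfs}.

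The proof of Theorem \ref{main} has three steps. In \S2 we adapt the Gauss map argument of \cite{gr,nz} to arbitrary stationary measures. In \S3 we bound, by the rank of a holonomy group, the number of simple root groups that act non-trivially on the support of the associated $P$-invariant measure. In \S4 we show that one trivially acting simple root group already gives a global factor. The reason is that a point at which two fibres met would lie in a repelling set, and this contradicts recurrence. The example is built in \S5.

\section{The isotropy map and the generic projective factor}

\subsection{Notation and the centralizer theorem}

Fix a minimal parabolic subgroup $P=M_PAN$. Let $\Pi$ be the set of simple restricted roots and $\g_\beta$ the root spaces. We identify $X\in\g$ with the vector field $X(x)=\frac{d}{dt}\big|_{0}\exp(tX)x$, and write $\g_x$ for the stability algebra of $x$. The nilradical of a parabolic subalgebra $\fq$ is $\fn_Q$.

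By Furstenberg's theory (see \cite{nz99}), the formula $\nu=\int_{G/P}g_*\lambda\,d\nu_0(gP)$ is an affine bijection between $P$-invariant probability measures $\lambda$ and stationary probability measures $\nu$. Here $\nu_0$ is the stationary measure on $G/P$, which has full support. So our $\nu$ corresponds to a $P$-ergodic measure $\lambda$. A $G$-invariant $\nu$-conull Borel set is $\lambda$-conull. We put
$$Y=\supp\lambda,\qquad\text{so that}\qquad \supp\nu=GY .$$

The space $\fz$ is finite dimensional. For $\tilde x\in\tilde M$ over $x\in M$, define
$$\fl_{\tilde x}=\{(X,K)\in\g\oplus\fz:\ X(\tilde x)+K(\tilde x)=0\}.$$
Then $\fl_{\tilde x}\cap\g=\g_x$. Let $\psi(x)$ be the projection of $\fl_{\tilde x}$ to $\g$. We use the following case of \cite[Thm.~1.3(1)]{an}, in which the acting group is $AN$ and the space of Killing fields to be centralized is $\g$.

\begin{theorem}[An]\label{an}
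For every $AN$-invariant probability measure on $M$, the inclusion $\fa+\fn\subset\psi(y)$ holds for almost every $y$.
\end{theorem}

\subsection{Construction of the factor}

The group $\Ad(G)\times\overline\Gamma$ acts on the subspaces of $\g\oplus\fz$, and
$$\fl_{g\gamma\tilde x}=(\Ad g,\rho(\gamma))\,\fl_{\tilde x}\qquad(g\in\tilde G,\ \gamma\in\pi_1(M)).$$
Let $\ft_{\tilde x}\subset\g\oplus\fd$ be the Lie algebra of the stabilizer of $\fl_{\tilde x}$, and let $\fj_x$ be its projection to $\g$. Both are algebraic Lie algebras. It is immediate that $\fj_x$ normalizes $\g_x$ and $\psi(x)$, and that
\begin{equation}\label{kernel}
(X,0)\in\ft_{\tilde x}\quad\Longrightarrow\quad [X,\psi(x)]\subset\g_x .
\end{equation}

\begin{prop}\label{generic}{\bf The generic factor.}
There are a standard parabolic subgroup $Q_s$, possibly equal to $G$, a conull invariant locally closed analytic submanifold $M_0$, and an analytic $G$-map $M_0\to G/Q_s$, with the following properties.
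\begin{enumerate}
\item For $\lambda$-almost every $y$, the algebra $\fj_y$ contains $\fa$ and all root spaces of $\fq_s$.
\item Each non-compact simple ideal of the Levi subalgebra of $\fq_s$ embeds in $\fd$ or vanishes on $Y$.
\item If $Q_s=G$, then $\g$ embeds in $\fd$, and $\g_y=0$ and $\psi(y)=\g$ for $\lambda$-almost every $y$.
\end{enumerate}
\end{prop}

\begin{proof}
The orbits of $\Ad(G)\times\overline\Gamma$ in the Grassmannians of $\g\oplus\fz$ are locally closed semialgebraic submanifolds. By ergodicity there is an orbit $O$ such that $\Sigma=\{x:\fl_{\tilde x}\in O\}$ is conull. The set $\Sigma$ is $G$-invariant. It is semianalytic, being locally the preimage of a semialgebraic set of matrices under the analytic evaluation map.

The regular points of top dimension of a semianalytic set form a locally closed analytic submanifold, and the remaining points form a semianalytic set of smaller dimension (see \cite{bm}). By induction, $\Sigma$ is a finite disjoint union of $G$-invariant locally closed analytic submanifolds. One of them, $M_0$, is conull. Over $M_0$ the evaluation map has constant rank, so $\fl_{\tilde x}$ varies analytically.

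Let $J\subset G$ be the preimage of the projection to $\Ad(G)$ of the stabilizer of a point of $O$. The $\overline\Gamma$-invariant map $O\to G/J$ induces an analytic $G$-map $M_0\to G/J$, and the image of $x$ has stability algebra $\fj_x$. The group $\Ad(J)$ has finite index in an algebraic group. By the Borel density theorem, an $AN$-invariant probability measure on an algebraic homogeneous space is carried by $AN$-fixed points. Hence $\fj_y\supset\fa+\fn$ for $\lambda$-almost every $y$.

For such $y$, the algebra $\fj_y$ is the sum of its $\fa$-weight spaces. If $\beta>0$ and $0\ne X\in\fj_y\cap\g_{-\beta}$, then $\g_{-\beta}=(\ad X)^2\g_\beta\subset\fj_y$. So $\fq_s=\fj_y+\mathfrak m_P$ is a standard parabolic subalgebra, all of whose root spaces lie in $\fj_y$. The kernel of the restriction of the Killing form to $\fj_y$ is $\fn_{Q_s}$. Since the algebras $\fj_y$ are conjugate, $Q_s$ does not depend on $y$. Moreover the normalizer of $\fj_y$ lies in $Q_s$. This gives a $G$-map $G/J\to G/Q_s$, and proves (1).

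Let $\mathfrak f$ be an ideal as in (2). It is generated by root spaces, so $\mathfrak f\subset\fj_y$. By Levi's theorem, $\ft_{\tilde y}$ contains the graph of a homomorphism $\mathfrak f\to\fd$. If $\mathfrak f$ does not embed in $\fd$, this homomorphism is zero. Then (\ref{kernel}) and Theorem \ref{an} give $[\mathfrak f,\fa]\subset\g_y$. So $\mathfrak f\subset\g_y$ almost everywhere, and therefore everywhere on $Y$.

If $Q_s=G$, then $\fj_y=\g$, so $\g_y$ and $\psi(y)$ are ideals. The set of $G$-fixed points is null, because $\nu$ is ergodic and not a point mass. Now (3) follows from (2) and Theorem \ref{an}.
\end{proof}

\section{Growth of the holonomy along orbits}

Define
$$\fs=\bigcap_{y\in Y}\g_y,\qquad \Theta=\{\alpha\in\Pi:\ \g_\alpha\not\subset\fs\}.$$
The algebra $\fs$ is normalized by $P$. We first observe that
\begin{equation}\label{moves}
\g_\alpha\not\subset\g_y\qquad\text{for $\alpha\in\Theta$ and $\lambda$-almost every $y$.}
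\end{equation}
Indeed, $\fn$ normalizes $\g_y$ almost surely. So if $\g_\alpha$ vanishes at such a point, the ideal of $\fn$ generated by $\g_\alpha$ vanishes there too. The zero set of this ideal is closed and $P$-invariant, and does not contain $Y$. Hence it is null.

Choose a Borel section $y\mapsto\tilde y$ of $\tilde M\to M$ with relatively compact image. The simply connected group $AN$ acts on $\tilde M$, and the equation $\widetilde{py}=c(p,y)\,p\tilde y$ defines a cocycle $c:AN\times M\to\pi_1(M)$. We project $c$ to $\Lambda$ and write $|\cdot|$ for a word length on $\Lambda$. The cocycle takes finitely many values when $p$ stays in a compact set. In particular,
\begin{equation}\label{upper}
|c(\exp H,y)|\le C(1+\|H\|)\qquad(H\in\fa).
\end{equation}

\begin{lemma}\label{lower}
There are a constant $C$ and a measurable function $u:M\to[0,\infty]$, finite $\lambda$-almost everywhere, such that the following hold.
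\begin{enumerate}
\item $|\alpha(\log a)|\le C|c(a,y)|+u(y)+u(ay)$ for all $\alpha\in\Theta$ and $a\in A$.
\item If $Q_s=G$, then $\log\|\Ad p\|\le C|c(p,y)|+u(y)+u(py)$ for all $p\in AN$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is a finite measurable function $R$ such that each $X\in\psi(y)$ agrees at $\tilde y$ with some $K\in\fz$ satisfying $\|K\|\le R(y)\|X\|$. Apply $p$, which preserves $K$, and then the deck transformation $c(p,y)$, which preserves the fields in $\g$. We find that $\Ad(p)X$ and $\rho(c(p,y))K$ agree at $\widetilde{py}$. In a fixed Riemannian metric on $M$ this gives
$$\|(\Ad(p)X)(py)\|\le C\,R(y)\,e^{C|c(p,y)|}\,\|X\|\qquad(X\in\psi(y)).$$

Take $p=a$ and $X\in\g_\alpha$, as Theorem \ref{an} allows. The supremum of the left side over unit vectors $X$ is $e^{\alpha(\log a)}$ times the norm of the evaluation map $\g_\alpha\to T_{ay}M$. This norm is almost surely positive by (\ref{moves}), so we obtain the bound on $\alpha(\log a)$. Replacing $(a,y)$ by $(a^{-1},ay)$ gives the bound on $-\alpha(\log a)$.

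In case (2), Proposition \ref{generic} shows that almost surely $\psi(y)=\g$ and the evaluation map is injective on $\g$. The same inequality then bounds $\|\Ad p\|$.
\end{proof}

\begin{prop}\label{rank}{\bf Rank inequalities.}
We have $|\Theta|\le\rk\Lambda$ and $|\Theta|\le\rk_\R\overline\Gamma$. If $\fd$ is nilpotent, then $\Theta=\emptyset$.
\end{prop}

\begin{proof}
Choose a subspace $\fa'\subset\fa$ of dimension $|\Theta|$ on which $\max_{\alpha\in\Theta}|\alpha|$ is a norm, and a dense sequence $H_1,H_2,\dots$ in $\fa'$. For each $k$, choose $R_k\ge1$ with $\lambda\{u>R_k\}<1/k$. Put $t_k=kR_k$ and $a_{k,i}=\exp(t_kH_i)$. As $\lambda$ is $A$-invariant, there is a point $y_k$ with $u(a_{k,i}y_k)\le R_k$ for all $i\le k$. Set $\gamma_{k,i}=c(a_{k,i},y_k)^{-1}$. Then
$$\gamma_{k,i}^{-1}\gamma_{k,j}=c(a_{k,i}a_{k,j}^{-1},\,a_{k,j}y_k).$$
By (\ref{upper}) and Lemma \ref{lower}, for $i,j\le k$ we have
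$$C^{-1}\|H_i-H_j\|-C/k\ \le\ t_k^{-1}|\gamma_{k,i}^{-1}\gamma_{k,j}|\ \le\ C\|H_i-H_j\|+C/k .$$
So $H_i\mapsto(\gamma_{k,i})_k$ is a bi-Lipschitz map into an asymptotic cone of $\Lambda$ with scales $t_k$. The cone is complete, so the map extends to $\fa'$.

For the other two assertions, fix a $\lambda$-typical point $y$. The preimage of $\fa$ in $\ft_{\tilde y}$ is algebraic, so it contains the Lie algebra of a split torus that maps onto $\fa$. Choose a linear section $H\mapsto(H,\sigma H)$ with values in this Lie algebra. If $\sigma H=0$, then $[H,\g_\alpha]\subset\g_y$ for $\alpha\in\Pi$ by (\ref{kernel}). By (\ref{moves}), $\alpha(H)=0$ for all $\alpha\in\Theta$. Thus $\rk_\R\overline\Gamma\ge\dim\sigma(\fa)\ge|\Theta|$.

Finally let $\alpha\in\Pi$ and $X\in\g_\alpha$, and choose $H\in\fa$ with $\alpha(H)=1$. Lift $H$ and $X$ to $(H,D),(X,D')\in\ft_{\tilde y}$. If $\fd$ is nilpotent, then $\ad(H,D)^n(X,D')=(X,0)$ for large $n$. By (\ref{kernel}), $X=[H,X]\in\g_y$. Hence $\Theta=\emptyset$.
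\end{proof}

\begin{prop}\label{product}{\bf Groups of product type.}
If $r\ge2$ and $Q_s=G$, then $\Lambda$ is not of product type.
\end{prop}

\begin{proof}
Suppose that it is. Pass to the corresponding finite cover of $M$ and lift $\lambda$. This does not affect the proof of Lemma \ref{lower}. So we may assume that $\Lambda$ itself acts on pointed hyperbolic spaces $(E_j,d_j,o_j)$ with
$$|\gamma|\le C\sum_jd_j(o_j,\gamma o_j)+C .$$
Let $\lambda'$ be an $AN$-ergodic component of $\lambda$ for which $u$ is finite almost everywhere. By Mautner's lemma it is $A$-ergodic. The function
$$\delta_j(p)=\int d_j(o_j,c(p,y)o_j)\,d\lambda'(y)$$
on $AN$ is symmetric, subadditive and locally bounded. Therefore $\|H\|_j=\lim_{t\to\infty}\delta_j(\exp tH)/t$ is a seminorm on $\fa$.

By Kingman's theorem, $t^{-1}d_j(o_j,c(\exp tH,y)o_j)$ converges almost everywhere and in $L^1$. The cocycle identity shows that the limit is $A$-invariant, so it equals $\|H\|_j$. Given $H_1,\dots,H_4\in\fa$, consider the four points $c(\exp tH_i,y)^{-1}o_j$. Their mutual distances, divided by $t$, converge in measure to the numbers $\|H_i-H_{i'}\|_j$. Hence $\|\cdot\|_j$ satisfies the four-point condition of hyperbolicity with constant $0$. No normed plane does so. It follows that $\|H\|_j=|\chi_j(H)|$ for a linear form $\chi_j$.

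Let $\beta$ be a positive root that is not a multiple of $\chi_j$, and let $X\in\g_\beta$. Choose $H\in\ker\chi_j$ with $\beta(H)=1$. Since $\exp tX$ is the conjugate of $\exp X$ by $\exp((\log t)H)$, we get
\begin{equation}\label{small}
\delta_j(\exp tX)=o(\log t)\qquad(t\to\infty).
\end{equation}

Now let $\beta$ be the highest root and $0\ne X\in\g_\beta$. We claim that (\ref{small}) holds even if $\beta$ is a multiple of $\chi_j$. The root system is irreducible of rank at least two, so there is a positive root $\beta_1$, not proportional to $\beta$, with $\langle\beta,\beta_1\rangle>0$. For an $\mathfrak{sl}_2$-triple attached to $\beta_1$, the vector $X$ is a highest weight vector of positive weight. Hence $X=[X_1,X_2]$ with $X_1\in\g_{\beta_1}$ and $X_2\in\g_{\beta-\beta_1}$. As $X$ is central in $\fn$, the element $\exp t^2X$ is the commutator of $\exp tX_1$ and $\exp tX_2$. The estimate (\ref{small}) applies to $X_1$ and $X_2$, and the claim follows.

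Summing over $j$ gives $\int|c(\exp tX,y)|\,d\lambda'=o(\log t)$. But $\|\Ad\exp tX\|$ grows at least linearly. By Lemma \ref{lower}(2), for each large $t$ we have $|c(\exp tX,y)|\ge C^{-1}\log t-C$ on a set of measure at least $1/2$. This is a contradiction.
\end{proof}

\section{Stability algebras and global factors}

This section uses only that $G$ acts analytically on the compact manifold $M$. The geometric structure plays no role.

\begin{lemma}\label{repel}{\bf Repelling sets.}
Let $\beta$ be a positive root with $\g_\beta\subset\fs$. If $\g_{-\beta}$ vanishes at one point of $Y$, then $\g_{-\beta}\subset\fs$.
\end{lemma}

\begin{proof}
Complete $0\ne X^-\in\g_{-\beta}$ to an $\mathfrak{sl}_2$-triple $(X^+,H,X^-)$ with $X^+\in\g_\beta$ and $H\in\fa$. Let $E\subset M$ be the common zero set of the triple. We show that $E\cap Y$ is open in $Y$.

An analytic action of a semisimple Lie algebra is linearizable near a common zero \cite{gs}. So $E$ is covered by finitely many charts modelled on representations $V_0\oplus V_1$, where $V_0$ is trivial and $V_1$ has no non-zero invariant vector. In such a chart $E=V_0$. Since $X^+$ vanishes on $Y$, the $V_1$-component $v_1$ of a point of $Y$ is a sum of highest weight vectors, with $H$-weights at least $1$. Take a norm for which the weight spaces are orthogonal. In the $i$-th chart, the function $f_i=\|v_1\|^2$ then satisfies $Hf_i\ge2f_i$ at the points of $Y$.

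Put $f=\sum\varphi_if_i$, where $(\varphi_i)$ is a partition of unity near $E$ subordinate to the charts. Each $f_i$ is comparable to $\operatorname{dist}(\cdot,E)^2$ on the support of $\varphi_i$. Also $H\varphi_i=O(\operatorname{dist}(\cdot,E))$, because $H$ vanishes on $E$. Hence $Hf\ge f$ at the points of $Y$ near $E$. Every point of $Y$ in a small open neighbourhood $U$ of $E$ therefore tends to $E$ under $\exp tH$ as $t\to-\infty$. By Poincar\'e recurrence $\lambda(U\setminus E)=0$, so $Y\cap U\subset E$.

Let $X^-$ run through a basis of $\g_{-\beta}$. We see that $\{y\in Y:\g_{-\beta}\subset\g_y\}$ is open and closed in $Y$. It is thus invariant under the connected group $AN$, and it is clearly $M_P$-invariant. If it is non-empty, it is conull by ergodicity, and so equals $Y$.
\end{proof}

\begin{lemma}\label{weyl}
Let $Q$ be a standard parabolic subgroup of a real or complex semisimple group, and let $w$ be an element of the Weyl group with $wQ\ne Q$. Then there is a root $\beta$ with $\g_\beta\subset\fn_Q$ and $\g_{-\beta}\subset w\fn_Q$.
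\end{lemma}

\begin{proof}
Choose a dominant $H$ with $\fn_Q=\sum_{\beta(H)>0}\g_\beta$. If there is no such root, then $\beta(H)\beta(wH)\ge0$ for all $\beta$. So $H$ and $wH$ lie in one closed Weyl chamber. This forces $wH=H$, and hence $wQ=Q$.
\end{proof}

\begin{prop}\label{global}{\bf The global factor.}
Suppose that $\Theta\ne\Pi$. Then there is a global projective factor $\phi:\supp\nu\to G/Q$. The algebra $\fn_Q$ vanishes on $F=\phi^{-1}(eQ)$, and the simple Levi factors that act non-trivially on $F$ have total real rank $|\Theta|$. If $\supp\nu=M$, then $\phi$ is analytic.
\end{prop}

\begin{proof}
We proceed in three steps.

\emph{1. The subgroup $Q$.} The subalgebra $\mathfrak p+\fs$ is parabolic, say of type $\Theta'\subset\Pi$. Since $\fs$ is a sum of $\fa$-weight spaces, it contains $\g_{-\alpha}$ for each $\alpha\in\Theta'$. Being normalized by $\mathfrak p$, it then contains the coroot of $\alpha$, and so contains $\g_{\alpha'}$ for each simple root $\alpha'$ not orthogonal to $\alpha$. Thus $\Theta$ and $\Theta'$ are orthogonal. Also $\Theta'\ne\Pi$, since $\fs\ne\g$. The Dynkin diagram is connected, so $\Theta\cup\Theta'\neq\Pi$.

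Let $Q$ be the proper parabolic subgroup of type $\Theta\cup\Theta'$. Its nilradical is the ideal of $\fn$ generated by the $\g_\alpha$ with $\alpha\in\Pi\setminus(\Theta\cup\Theta')$. Hence
$$\fn_Q\subset\fs\subset\fq .$$
Put $F=QY$, a compact set. The algebra $\fn_Q$ and the Levi factors attached to $\Theta'$ span a $Q$-invariant subspace of $\fs$, so they vanish on $F$. The other non-compact simple Levi factors are attached to $\Theta$.

\emph{2. The translates of $F$ are disjoint.} Suppose that $F\cap gF\ne\emptyset$ for some $g\notin Q$. Changing $g$ within $QgQ$, we may assume that $Y\cap gY\ne\emptyset$. The Bruhat decomposition and the $P$-invariance of $Y$ give a point $y\in Y\cap wY$ with $wQ\ne Q$. Take $\beta$ as in Lemma \ref{weyl}. Then $\g_\beta\subset\fs$, and $\g_{-\beta}\subset w\fs$ vanishes at $y$. Lemma \ref{repel} gives $\g_{-\beta}\subset\fs\subset\fq$. This is impossible, because $\g_\beta\subset\fn_Q$.

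So $G\times_QF\to\supp\nu$ is a continuous bijection of compact Hausdorff spaces. Its inverse defines a continuous $G$-map $\phi:\supp\nu\to G/Q$ with fibre $F$.

\emph{3. Analyticity.} Assume that $\supp\nu=M$. Let $\mathcal B\supset G/Q$ be the complex flag variety of conjugates of $\fq\otimes\mathbb C$. For $b\in\mathcal B$, let $\fq_b$ be the corresponding subalgebra and $\fn_b$ its nilradical. By the Bruhat decomposition and Lemma \ref{weyl}, the inclusion $\fn_{b}\subset\fq_{b'}$ implies $b=b'$. By equivariance,
$$\fn_{\phi(x)}\subset\g_x\otimes\mathbb C\subset\fq_{\phi(x)}\qquad(x\in M).$$

Fix $x_0\in M$. Extend the fields in $\g$ holomorphically to a complex ball $U$ about $x_0$, and consider the closed analytic set
$$\mathcal Z=\{(x,b)\in U\times\mathcal B:\ X(x)=0\text{ for all }X\in\fn_b\}.$$
Its fibre over each real point $x$ is exactly $\{\phi(x)\}$. The projection $\mathcal Z\to U$ is proper. After shrinking $U$, all its fibres lie in one coordinate ball of $\mathcal B$, and so they are finite. The image is analytic by Remmert's theorem and contains the real points, so it is all of $U$.

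Hence the projection is a finite covering over the complement of a proper analytic subset $D\subset U$. This complement is connected and contains real points, so the covering has degree one. Over $U\setminus D$, the set $\mathcal Z$ is thus the graph of a bounded holomorphic map. By Riemann's theorem this map extends to $U$. The extension agrees with $\phi$ at a dense set of real points, and by continuity at all of them.
\end{proof}

\section{A compact quotient with an action of $SL_3(\R)$}

\subsection{A reducible representation of a surface group}

Fix a torsion-free uniform lattice $\Delta\subset SL_2(\R)$. We use reducible representations of the kind studied by Barbot \cite{ba}, but with a character too large for them to be Anosov. The density argument below, which alternates an expansion with a contraction, is familiar from affine stochastic recursions \cite{bdm}. Norms of matrices are Euclidean operator norms.

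\begin{lemma}\label{tau}
There are a representation
$$\tau:\Delta\to GL_3(\R),\qquad\tau(\gamma)=\begin{pmatrix}\gamma&0\\ b(\gamma)&\chi(\gamma)\end{pmatrix},$$
and a measurable function $\zeta:\R^2\to\R$ with $\zeta(tv)=t\zeta(v)$ for $t\in\R$, such that
\begin{enumerate}
\item $\|\tau(\gamma)\|\le C\|\gamma\|^2$;
\item $\tau(\gamma)(v,\zeta(v))=(\gamma v,\zeta(\gamma v))$ for almost every $v$;
\item the image of Lebesgue measure under $v\mapsto(v,\zeta(v))$ has full support in $\R^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\gamma\ne1$ let $r(\gamma)$ be the eigenvalue of $\gamma$ of modulus greater than $1$. Take a non-zero homomorphism $\ell:\Delta\to\R$. By cocompactness, $m=\sup_{\gamma\neq1}\ell(\gamma)/\log|r(\gamma)|$ is finite. Scale $\ell$ so that $1<m<2$, and put $\chi=e^\ell$. Then $\chi(\gamma)\le\|\gamma\|^m$.

Choose $\gamma_1$ with $\chi(\gamma_1)>r(\gamma_1)>1$, passing to a square if necessary. Put $q=\chi(\gamma_1)/r(\gamma_1)$. Let $\gamma_2$ be the commutator of two elements with crossing axes. Its trace is less than $2$, and hence less than $-2$. So $r(\gamma_2)<-1$ and $\chi(\gamma_2)=1$. After a slight rescaling of $\ell$, the ratio $\log q/\log|r(\gamma_2)|$ is irrational. The elements $\gamma_1,\gamma_2$ lie in no common cyclic subgroup, so they have no common eigenvector.

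The Euler characteristic of $\Delta$ is negative, so every non-zero finite-dimensional $\Delta$-module has non-zero $H^1$. We can therefore choose the cocycle $b$ so that the line $\R e_3$ has no invariant complement.

To prove (1), follow the geodesic segment from $i$ to $\gamma i$ in the hyperbolic plane. This expresses $\gamma$ as $\sigma_1\cdots\sigma_n$, with the $\sigma_j$ in a fixed finite set, $n\le C(1+\log\|\gamma\|)$, and $\|\sigma_1\cdots\sigma_{j-1}\|\,\|\sigma_{j+1}\cdots\sigma_n\|\le C\|\gamma\|$. Since
$$b(\gamma)=\sum_j\chi(\sigma_1\cdots\sigma_{j-1})\,b(\sigma_j)\,\sigma_{j+1}\cdots\sigma_n,$$
we get $\|b(\gamma)\|\le Cn\|\gamma\|^m$. As $m<2$, this proves (1).

Consider the flat bundle defined by $\tau$ over $\Delta\backslash SL_2(\R)$, with Haar measure and the flow of $\operatorname{diag}(e^t,e^{-t})$. The quotient bundle with fibre $\R^2$ has Lyapunov exponents $\pm1$. The exponent of the line subbundle is the mean of a $1$-form on the surface along the geodesic flow, which is zero by time reversal. So the exponents are $1,0,-1$.

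By Oseledets' theorem, for almost every $h\in SL_2(\R)$ the vectors with forward exponent $-1$ span a line in $\R^3$. This line projects onto $\R he_1\subset\R^2$. It is unchanged when $h$ is multiplied on the right by an upper triangular matrix, since the two forward orbits stay at bounded distance. It therefore depends only on $\R he_1$. These lines form the graph of a function $\zeta$ satisfying (2).

Let $S$ be the support in (3). It is a closed $\tau(\Delta)$-invariant union of lines. Its span is invariant and maps onto $\R^2$, so it is $\R^3$ by the choice of $b$. Let $e_3,u^+,u^-$ be eigenvectors of $\tau(\gamma_1)$ with eigenvalues $\chi(\gamma_1),r(\gamma_1),r(\gamma_1)^{-1}$. The $u^+$-coordinate of $(v,\zeta(v))$ is almost never zero, and its $e_3$-coordinate is not almost always zero. Choose a vector of $S$ for which both are non-zero, and apply $\tau(\gamma_1)^n$. This shows that $S$ contains vectors
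$$u^++Dq^ne_3+o(1)\qquad(n\to\infty),$$
where $D\ne0$ is a constant.

The matrices $r(\gamma_2)^{-k}\tau(\gamma_2)^k$ converge to a projection onto the dominant eigenline of $\tau(\gamma_2)$. The image $u'$ of $u^+$ under this projection is non-zero. So $S$ contains vectors
$$u'+Dq^nr(\gamma_2)^{-k}e_3+o(1)\qquad(n,k\to\infty).$$
By irrationality, and because $r(\gamma_2)<0$, the numbers $q^nr(\gamma_2)^{-k}$ accumulate at every real number. Thus $S$ contains a plane through $e_3$. As $\Delta$ acts minimally on $\mathbb P(\R^2)$, we conclude that $S=\R^3$.
\end{proof}

\subsection{The manifold}

Let $B_1,B_2$ be real $3\times2$ matrices, and let $k_i\in\R^3$ be the cross product of the columns of $B_i$. With $x_1,x_2\in\R^2$, define
$$\mathcal C=\{(B_1,B_2,x_1,x_2):\ B_1x_1=k_2,\ \ B_2x_2=k_1,\ \ (k_1,k_2)\ne(0,0)\}.$$
On the part where $k_1\ne0$, one may choose $B_1$ of rank two, then $x_2\ne0$, and then any $B_2$ with $B_2x_2=k_1$. The vector $k_2$ is orthogonal to $k_1$, so it lies in the image of $B_1$ and determines $x_1$. The part where $k_2\neq0$ is symmetric. Thus $\mathcal C$ is a connected analytic submanifold of dimension $11$, on which $(x_1,x_2)\ne(0,0)$.

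Adjoin real coordinates $\eta,z_1,z_2$, put $w_i=(\eta x_i,z_i)\in\R^3$, and set
$$\Omega=\{w_1\ne0,\ w_2\ne0\}\subset\mathcal C\times\R^3 .$$
This is a manifold of dimension $14$. It is connected, as we have removed a set of codimension two.

The group $G=SL_3(\R)$ acts on $\Omega$ by $B_1\mapsto gB_1$ and $B_2\mapsto{}^tg^{-1}B_2$, fixing the other coordinates. Let $T=\R_{>0}^2\times\R^*$. An element $(\gamma_1,\gamma_2,s_1,s_2,s_0)$ of $\Delta^2\times T$ acts by
$$B_i\mapsto s_iB_i\gamma_i^{-1},\quad x_i\mapsto\frac{s_j^2}{s_i}\gamma_ix_i,\quad \eta\mapsto s_0\eta,\quad w_i\mapsto\frac{s_0s_j^2}{s_i}\tau(\gamma_i)w_i,$$
where $\{i,j\}=\{1,2\}$. These formulas are consistent and preserve $\Omega$, and the two actions commute.

\begin{prop}\label{proper}{\bf Properness and cocompactness.}
The action of $\Delta^2\times T$ on $\Omega$ is proper and cocompact.
\end{prop}

\begin{proof}
For $\sigma\in\Delta^2\times T$ and $i=1,2$, write $a_i=\log s_i$ and $d_i=\log\|\gamma_i\|$, and put $t=a_1-a_2$. Suppose that $\sigma$ moves some point of a compact set $\mathcal K\subset\mathcal C$ into $\mathcal K$. The constants below depend only on $\mathcal K$.

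The linear map
$$I:\R^2\to\R^3\oplus\R,\qquad I(v)=(B_1v,\det(x_1,v)),$$
is injective at every point of $\mathcal C$, since either $B_1$ has rank two or $B_1x_1\ne0$. Under $\sigma$ it becomes $e^{a_2}\operatorname{diag}(e^t,e^t,e^t,e^{-t})\,I\gamma_1^{-1}$. Test this on unit vectors $v$ with $\|\gamma_1^{-1}v\|=e^{\pm d_1}$, and argue symmetrically for the other index. We obtain
\begin{equation}\label{est1}
d_1+|a_2|\le|t|+C,\qquad d_2+|a_1|\le|t|+C .
\end{equation}
As $|t|\le|a_1|+|a_2|$, it follows that $d_1+d_2\le|t|+2C$.

Let $f=\log(\|w_1\|/\|w_2\|)$. If the $\mathcal C$-components of $\xi\in\Omega$ and $\sigma\xi$ both lie in $\mathcal K$, then Lemma \ref{tau}(1) gives
\begin{equation}\label{est2}
|f(\sigma\xi)-f(\xi)+3t|\le2(d_1+d_2)+C'\le2|t|+C'' .
\end{equation}
Suppose that $\xi$ and $\sigma\xi$ lie in a fixed compact subset of $\Omega$. Then (\ref{est2}) bounds $t$, (\ref{est1}) bounds the $d_i$ and $a_i$, and the formula for $w_1$ bounds $\log|s_0|$. So the action is proper.

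Next we show that some compact set $\mathcal K\subset\mathcal C$ meets every orbit of the subgroup $\{t=0\}$. Since $\Delta$ is uniform, we may use all of $SL_2(\R)^2$ in place of $\Delta^2$. Scale with $s_1=s_2$ so that, say, $1=\|k_1\|\ge\|k_2\|$. Use the first copy of $SL_2(\R)$ to make the columns of $B_1$ orthonormal. Use the second to arrange that $x_2=(1,0)$ and that $B_2$ has columns $k_1,v$ with $v\perp k_1$. Then $\|v\|=\|k_2\|=\|x_1\|\le1$, and these conditions define a compact subset of $\mathcal C$.

Given $\xi\in\Omega$ and $n\in\mathbb Z$, we can therefore choose $\sigma_n$ with $t=n$ such that the $\mathcal C$-component of $\sigma_n\xi$ lies in $\mathcal K$. By (\ref{est2}), the sequence $f(\sigma_n\xi)$ has uniformly bounded steps and tends to $\mp\infty$ as $n\to\pm\infty$. So one of its terms is bounded by a constant $C$ independent of $\xi$. Using $s_0$, we can also arrange that $\|w_1\|=1$. The set of points over $\mathcal K$ with $\|w_1\|=1$ and $|f|\le C$ is compact; here $\eta$ is bounded because $(x_1,x_2)$ is bounded away from zero on $\mathcal K$. This set meets every orbit.
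\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{example} and \ref{fibre}}

\noindent{\bf Proof of Theorem \ref{main}.}
Under any of the hypotheses in (1), Proposition \ref{rank} gives $\Theta\ne\Pi$, and Proposition \ref{global} applies. An equivariant analytic map onto $G/Q$ is a submersion. So when $\nu$ has full support, the fibre $F$ is a compact analytic submanifold and $M\cong G\times_QF$ analytically.

For (2), suppose that there is no generic projective factor. Then $Q_s=G$. By Proposition \ref{generic}(3), $\g$ embeds in $\fd$ and $\Theta=\Pi$. The other assertions follow from Propositions \ref{rank} and \ref{product}.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{example}.}
Let $L\cong\mathbb Z^3$ be the lattice in $T$ generated by $(2,1,-1)$, $(1,2,3)$ and $(1,1,2)$. Its projection to the last factor $\R^*$ is dense. The group $\Lambda=\Delta^2\times L$ is torsion-free. By Proposition \ref{proper}, $M=\Lambda\backslash\Omega$ is a compact connected analytic $G$-manifold of dimension $14$.

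\emph{1. The rigid structure.} Let $W$ be the space of functions on $\Omega$ spanned by $\eta$ and the entries of the $B_i$, $x_i$ and $w_i$. It is invariant under $G\times\Lambda$ and contains local coordinates at each point. By analyticity and the compactness of $M$, there is $k\ge2$ such that an element of $W$ is determined by its $(k-1)$-jet at any point. The subspaces
$$\omega(x)=j^k_xW\subset J^k_x(M,\R)$$
define a $G$-invariant analytic structure of order $k$ on $M$. It takes values in a Grassmannian, so it is of algebraic type.

Suppose that a $k$-jet of a diffeomorphism at $x$ preserves $\omega(x)$ and is trivial to order $k-1$. By the choice of $k$, it fixes the $k$-jet of each element of $W$. As $W$ contains coordinates, the jet is trivial. Now let $\mathrm{id}+\Xi$, with $\Xi$ homogeneous of degree $k+1$, preserve the $1$-jet of $\omega$ at $x$. Then each partial derivative of $\Xi$ defines a $k$-jet of the kind just considered, so $\Xi=0$. Thus $\omega$ is rigid.

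\emph{2. The Gromov representation.} Let $h$ be a local function with $j^k_xh=j^k_xh_x$ for all $x$, where $h_x\in W$. Differentiating $j^{k-1}_xh=j^{k-1}_xh_x$ shows that $x\mapsto h_x$ has zero derivative. So $h$ is locally an element of $W$. Hence local automorphisms of $\omega$ preserve $W$, and the Killing fields of $\tilde M$ embed in $\mathfrak{gl}(W)$. The fundamental group acts on them by conjugation, through $\Lambda\to GL(W)$.

So $\Lambda$ is a holonomy group, and it is clearly of product type. Also, $\fd$ is a quotient of the Lie algebra of the Zariski closure of $\Lambda$ in $GL(W)$. The composition factors of $W$ under $\Lambda$ have dimension at most two, while $\mathfrak{sl}_3(\R)$ has no non-trivial representation of such a dimension. By Levi's theorem, $\fd$ contains no copy of $\mathfrak{sl}_3(\R)$.

\emph{3. The measure.} Let $P$ be the upper triangular subgroup. Let $\Omega_P\subset\Omega$ be the set where $\eta\ne0$, the image of $B_1$ is $\langle e_1,e_2\rangle$, and the image of $B_2$ is $\langle e_2,e_3\rangle$. It is invariant under $P\times\Lambda$. Its $G$-saturation is the dense set where $\eta$, $k_1$ and $k_2$ are all non-zero.

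The coordinates $(B_1,B_2,\eta)$ and $(z_1,z_2)$ identify $\Omega_P$ with $\mathcal R\times\R^2$, where
$$\mathcal R=GL_2(\R)\times GL_2(\R)\times\R^*.$$
On $\mathcal R$, the group $P$ acts by left translations, and $\Lambda$ acts by right translations as a uniform lattice. The equations
$$z_i=\zeta(\eta x_i)\qquad(i=1,2)$$
define a measurable section of $\Omega_P\to\mathcal R$. It is $\Lambda$-equivariant by Lemma \ref{tau}(2) and the homogeneity of $\zeta$. It is $P$-equivariant because $G$ fixes $\eta$, $x_i$ and $z_i$. The image of Haar measure on $\mathcal R/\Lambda$ under this section is a $P$-invariant probability measure $\lambda$ on $M$.

The map $(\eta x_1,\eta x_2):\mathcal R\to(\R^2\setminus\{0\})^2$ is $SL_2(\R)^2$-equivariant, and hence is a submersion. By Lemma \ref{tau}(3), $\supp\lambda$ therefore contains $\Lambda\backslash\Omega_P$.

The measure $\lambda$ is $P$-ergodic. Indeed, the image of $N$ in $\mathcal R$ is a product of non-trivial unipotent subgroups of the two copies of $SL_2(\R)$. By Moore's theorem, a $P$-invariant function in $L^2(\mathcal R/\Lambda)$ is $SL_2(\R)^2$-invariant. So it depends only on $(\det B_1,\det B_2,\eta)$. The diagonal subgroup of $G$ is transitive on the pairs of determinants, so the function depends only on $\eta$. It is then constant, by the choice of $L$.

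The stationary measure $\nu$ associated with $\lambda$ is thus ergodic, and $\supp\nu=G\supp\lambda=M$.

\emph{4. Absence of a global factor.} Every $G/Q$ with $Q\neq G$ maps onto $\mathbb P(\R^3)$ or its dual. By the symmetry between the two indices, it is enough to exclude a continuous $G$-map $\phi:M\to\mathbb P(\R^3)$. The measure $\phi_*\lambda$ would be $P$-invariant, and hence the point mass at $[e_1]$. So $\phi=[k_2]$ on $\Omega_P$. By equivariance and continuity, $\phi=[k_2]$ wherever $k_2\ne0$.

For $v\in\langle e_1,e_2\rangle$, consider the point of $\Omega$ given by
$$B_1=(e_1,e_2),\quad B_2=(e_3,v),\quad x_2=(1,0),\quad \eta=z_1=z_2=1 .$$
It depends continuously on $v$, including at $v=0$. But $[k_2]=[e_3\times v]$ has no limit as $v\to0$. This contradiction completes the proof.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{fibre}.}
Part (1) follows from Propositions \ref{rank} and \ref{global}.

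For (2), Proposition \ref{generic} shows that $Q_s\ne G$ and that all non-compact simple Levi factors of $Q_s$ fix $Y$ pointwise. Together with $P$ they generate $Q_s$. So $\lambda$ is $Q_s$-invariant, which means that $(M,\nu)\to G/Q_s$ is a measure-preserving extension. A measurable factor map onto $G/Q'$, with $Q'\supset P$, sends $\lambda$ to the point mass at $eQ'$. Hence $Q_s\subset Q'$, and $G/Q_s$ is maximal. The remark about free subgroups follows from the Tits alternative.\qed

\medskip
For simply connected manifolds one can say more.

\begin{cor}{\bf Simply connected manifolds.}
Let $(M,\omega,G,\nu)$ be a rigid stationary system with $M$ simply connected. Then $\supp\nu$ lies in one orbit of $\Aut(M,\omega)$. If $\nu$ has full support, then $M$ is homogeneous and is an analytic $G$-equivariant bundle over a flag manifold of positive dimension.
\end{cor}

\begin{proof}
Here $\fd=0$. So Theorem \ref{main}(1) gives the bundle, and $N$ acts trivially on $Y$ by Proposition \ref{rank}. Let $Z$ be the centralizer of $G$ in $\Aut(M,\omega)$. It is the automorphism group of the rigid structure formed by $\omega$ and a basis of $\g$. On a compact simply connected analytic manifold such a group has locally closed orbits \cite[\S3.5]{gr}.

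By Theorem \ref{an}, $A$ preserves the $Z$-orbit of $\lambda$-almost every point. So a typical $A$-ergodic component $\lambda'$ of $\lambda$ is carried by one orbit $Zy\cong Z/Z_y$. On this orbit $A$ acts through $N_Z(Z_y)/Z_y$, which acts properly. By recurrence the image of $A$ has compact closure, so $\supp\lambda'$ is a compact subset of $Zy$. Since $\lambda$ is $P$-ergodic, it is the average of $\lambda'$ over $M_P$. Hence $\supp\nu\subset GZy$.
\end{proof}

\begin{remark}
Two questions are not settled here.
\begin{enumerate}
\item The group $\Gamma$ in Theorem \ref{example} is obtained from two surface groups. When $\Gamma$ is virtually solvable, we have proved the existence of a global factor only under the hypotheses of Theorem \ref{main}(1).
\item In higher rank, every non-invariant stationary measure has a non-trivial measurable projective factor \cite{nz02}. We do not know whether a rigid stationary system with such a measure has a generic projective factor when nothing is assumed about $\pi_1(M)$. In rank one it need not \cite[Thm.~1.2]{nz}.
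\end{enumerate}
\end{remark}

\begin{thebibliography}{99}

\bibitem{an} J.~An, \emph{Rigid geometric structures, isometric actions, and algebraic quotients}, Geom. Dedicata 157 (2012), 153--185; arXiv:1005.1423.

\bibitem{bcfs} U.~Bader, P.-E.~Caprace, A.~Furman and A.~Sisto, \emph{Hyperbolic actions of higher-rank lattices come from rank-one factors}, arXiv:2206.06431.

\bibitem{ba} T.~Barbot, \emph{Three-dimensional Anosov flag manifolds}, Geom. Topol. 14 (2010), 153--191.

\bibitem{bbf} M.~Bestvina, K.~Bromberg and K.~Fujiwara, \emph{Constructing group actions on quasi-trees and applications to mapping class groups}, Publ. Math. IH\'ES 122 (2015), 1--64.

\bibitem{bm} E.~Bierstone and P.~Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES 67 (1988), 5--42.

\bibitem{bdm} D.~Buraczewski, E.~Damek and T.~Mikosch, \emph{Stochastic Models with Power-Law Tails}, Springer, 2016.

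\bibitem{gr} M.~Gromov, \emph{Rigid transformations groups}, in G\'eom\'etrie diff\'erentielle (Paris, 1986), Travaux en Cours 33, Hermann, 1988, 65--139.

\bibitem{gs} V.~Guillemin and S.~Sternberg, \emph{Remarks on a paper of Hermann}, Trans. Amer. Math. Soc. 130 (1968), 110--116.

\bibitem{ha} T.~Haettel, \emph{Hyperbolic rigidity of higher rank lattices}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020); arXiv:1607.02004.

\bibitem{nz99} A.~Nevo and R.~J.~Zimmer, \emph{Homogenous projective factors for actions of semi-simple Lie groups}, Invent. Math. 138 (1999), 229--252.

\bibitem{nz02} A.~Nevo and R.~J.~Zimmer, \emph{A structure theorem for actions of semisimple Lie groups}, Ann. of Math. 156 (2002), 565--594.

\bibitem{nz} A.~Nevo and R.~J.~Zimmer, \emph{Invariant rigid geometric structures and smooth projective factors}, Geom. Funct. Anal. 19 (2009), 520--535; arXiv:0708.0766.

\bibitem{sz} R.~Spatzier and R.~J.~Zimmer, \emph{Fundamental groups of negatively curved manifolds and actions of semisimple groups}, Topology 30 (1991), 591--601.

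\bibitem{st} G.~Stuck, \emph{Minimal actions of semisimple groups}, Ergodic Theory Dynam. Systems 16 (1996), 821--831.

\end{thebibliography}
\end{document}
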